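\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Short proofs for extremal graphs with\\ local covering conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $H$-covered if each of its vertices lies in a copy of $H$. Chakraborti and Loh determined the $H$-covered graphs of given order with the fewest edges when $H$ is an $n$-vertex regular graph of degree at least $\frac{n-1}{2}$, and when $H$ is a dense random graph. We give short, self-contained proofs of both theorems. For random graphs, the main step is to show that the largest average degree of a $k$-vertex subgraph increases strictly with $k$. This needs only union bounds, and replaces an argument based on Talagrand's inequality. We also locate asymptotically the transition between the two types of extremal graph.
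\end{abstract}

\section{Introduction}
\subsection{Problem and motivation}

Many questions in extremal graph theory ask how a local condition constrains a global count. Tur\'an's theorem \cite{T} bounds the number of edges when a clique is forbidden. Gan, Loh, and Sudakov \cite{GLS} conjectured, and Chase \cite{C} proved, that under a bound on the maximum degree, the number of cliques of a given order $t\ge3$ is maximized by a disjoint union of equal cliques together with one smaller piece.

Chakraborti and Loh \cite{CL} found similar structures in a minimization problem. Call a graph \textbf{$\boldsymbol H$-covered} if every vertex belongs to a subgraph isomorphic to $H$, and call it \textbf{extremal} if no $H$-covered graph of the same order has fewer edges. They described all extremal graphs when $H$ is a dense regular graph or a dense random graph. Later work has treated independent sets in clique-covered graphs \cite{WHLM} and covering conditions on edges \cite{CMMM}. We know of no other proof of the two theorems of \cite{CL}, and the aim of this paper is to give a simpler one.

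\subsection{Main results}

Throughout, $H$ has $n$ vertices and minimum degree $\delta$, and $N=qn+r$ with $q\ge1$ and $0\le r<n$. The definitions are those of \cite{CL}, in an equivalent form.

\begin{definition}
For $A\subseteq V(H)$, let $e(A)$ be the number of edges inside $A$, and $a(A)$ the number of edges meeting $A$. Let $e(k)$ be the maximum of $e(A)$, and $a(k)$ the minimum of $a(A)$, over all $k$-sets $A$. Thus $a(k)=e(n)-e(n-k)$ and $a(1)=\delta$.
\end{definition}

\begin{definition}
The family $\cL_{n+r}$ consists of the unions of two copies of $H$ that share exactly $n-r$ vertices and induce on them the same graph, which has $e(n-r)$ edges. We say that $H$ is \textbf{ideal in remainder class $\boldsymbol r$} if, for every $q\ge1$, the extremal graphs of order $qn+r$ are exactly the disjoint unions of one member of $\cL_{n+r}$ and $q-1$ copies of $H$. It is \textbf{ideal} if this holds for all $r$.
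\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{CL}}]\label{regular}
If $H$ is $d$-regular and $d\ge\frac{n-1}{2}$, then $H$ is ideal. On the other hand, for every even $d\ge2$ and every $n\ge2d+3$, some $d$-regular graph on $n$ vertices is not ideal.
\end{theorem}

The second assertion includes the tightness result of \cite{CL}, in which $n$ is odd and $d$ is the largest even integer below $\frac{n-1}{2}$. (One must exclude $d=0$, since edgeless graphs are ideal.) Random graphs give rise to a second structure.

\begin{definition}
For $n\le b<2n$, a member of $\cM_b$ consists of a \textbf{core} of $n-1$ vertices and an independent set of $b-n+1$ \textbf{outer} vertices. Each outer vertex has degree $\delta$ and, together with the core, induces a copy of $H$. We say that $H$ is \textbf{elementary in remainder class $\boldsymbol r$} if, for every $q\ge1$, the extremal graphs of order $qn+r$ are exactly the graphs of that order which are disjoint unions of $q$ members of $\bigcup_b\cM_b$.
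\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{CL}}, with an explicit constant]\label{random}
Fix $0<p<1$. With high probability there are integers
\[
\gamma=\big(2\sqrt2-2+o(1)\big)\sqrt{\frac{1-p}{p}\,n\log n}
\qquad\text{and}\qquad \beta\in\{\gamma+1,\gamma+2\}
\]
such that $G_{n,p}$ is elementary in every remainder class $r\le\gamma$ and ideal in every remainder class $r\ge\beta$.
\end{theorem}

In \cite{CL}, the estimate is $\gamma=\Theta(\sqrt{n\log n})$. Both there and here, the two theorems depend on the inequality
\begin{equation}\label{super}
e(k)+e(l)<e(k+l)\qquad\text{whenever }k,l\ge1\text{ and }k+l\le n.
\end{equation}
For random graphs this is the hardest part of \cite{CL}. It is proved there in three cases, using the clique number, Talagrand's inequality, and a covering argument that compares $G_{n,p}$ with $G_{n/2,p}$. We show instead that every proper nonempty set, of size $k$ say, receives more than $e(k)/k$ edges from a single outside vertex. The reason is that a $k$-set is chosen in at most $n^k$ ways and contains $\frac{k-1}{2}$ pairs per vertex. One further vertex has about the same number of choices, $n$, but brings $k$ pairs. No lower bound on $e(k)$ and no concentration of $e(k)$ is needed in the delicate range $k=\Theta(\log n)$. For regular graphs, one double count replaces the two cases and the optimization in \cite[Lemma 3.3]{CL}.

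Several ideas are retained from \cite{CL}: the greedy count and the exchange of parts in Section \ref{greedy}, the random completion of a densest set and the form of the construction in Section \ref{reg}, and the study of $a(k)/k$ in Section \ref{final}. We use none of the results of that paper. Growing a dense subgraph of a random graph by its best next vertex is a familiar idea (see, e.g., \cite{DDK}), as is the first moment bound on dense subgraphs (see, e.g., \cite{BBSV}).

We write $d(v)$ for the degree of $v$ in $H$, and $d_A(v)$ for its number of neighbors in $A$. Logarithms are natural, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$. Section \ref{greedy} reduces both theorems to inequalities for $e(k)$ and $a(k)$. Section \ref{reg} proves Theorem \ref{regular}. Section \ref{tools} contains the probabilistic lemmas, and Section \ref{final} deduces Theorem \ref{random}. Section \ref{remarks} has some concluding remarks.

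\section{Minimizing the number of edges}\label{greedy}

All partitions of integers will have parts in $\{1,\dots,n\}$. The \textbf{cost} of a partition $k_1+\dots+k_m$ is $\sum_i a(k_i)$. An integer $1\le s\le n$ is \textbf{unsplittable} if every partition of $s$ into two or more parts costs more than $a(s)$.

Given an $H$-covered graph $G$ of order $N$, choose copies $H_1,\dots,H_m$ of $H$, each containing a vertex missed by the earlier ones, until all vertices are covered. Put $G_i=H_1\cup\dots\cup H_i$. A vertex of $H_i$ is \textbf{old} if it lies in $G_{i-1}$, and \textbf{new} otherwise. Let $k_i$ be the number of new vertices of $H_i$, so that $\sum_i k_i=N$.

\begin{lemma}\label{count}
We have $|E(G)|\ge\sum_i a(k_i)$. If equality holds and $H$ satisfies \eqref{super}, then $G=G_m$, and whenever $k_i<n$, the old vertices induce in $H_i$ a connected subgraph of $G_{i-1}$ with $e(n-k_i)$ edges.
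\end{lemma}

\begin{proof}
Charge to step $i$ the edges of $H_i$ that meet a new vertex. There are at least $a(k_i)$ of them, and no edge is charged twice. In the case of equality, every edge of $G$ is charged, and the old vertices span $e(n)-a(k_i)=e(n-k_i)$ edges of $H_i$. These edges cannot be charged at step $i$ or later, so they lie in $G_{i-1}$. They form a connected graph on the old vertices, since a disconnected one would violate \eqref{super}.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $H$ satisfies \eqref{super} and that every $s$ with $\frac n2<s\le n$ is unsplittable.
\begin{enumerate}
\item[(a)] If $r=0$ or $r$ is unsplittable, then $H$ is ideal in remainder class $r$.
\item[(b)] If $2\le\gamma<n$ and $a(k)>k\delta$ for all $2\le k\le\gamma$, then $H$ is elementary in every remainder class $r\le\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first claim that a cheapest partition of $N$ consists of $q$ parts equal to $n$ and a cheapest partition of $r$. Otherwise its parts $l_1\ge l_2\ge\cdots$ that are smaller than $n$ have sum at least $n$. If $l_1+l_2\ge n$, then \eqref{super}, applied to $n-l_1$ and $n-l_2$, gives
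\[
a(l_1)+a(l_2)>a(n)+a(l_1+l_2-n),
\]
so the cost can be lowered. If $l_1+l_2<n$, take the longest initial segment of $l_1,l_2,\dots$ whose sum $s$ is at most $n$. It has at least two terms, and $s>\frac n2$ because $l_2<\frac n2$. Replacing it by the single part $s$ lowers the cost. This proves the claim.

Hence the only cheapest partition of $N$ is $n+\dots+n+r$ in (a), and $n+\dots+n+1+\dots+1$ in (b). The proposed extremal graphs exist and are $H$-covered. They have $q\,e(n)+a(r)$ and $q\,e(n)+r\delta$ edges respectively, which is the minimum cost. By Lemma \ref{count} they are extremal, and every extremal graph $G$ gives equality in that lemma, with the $k_i$ forming the cheapest partition. A step with $k_i=n$ just adds a disjoint copy of $H$, so it remains to examine the other steps.

In (a) there is at most one other step, with $k_i=r$. The old part of $H_i$ is connected, so it lies in a single earlier copy $H_j$. It has $e(n-r)$ edges, so it is an induced subgraph of $H_j$. Therefore $H_i\cup H_j\in\cL_{n+r}$.

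In (b), we show by induction that $G_i$ is a disjoint union of members of $\bigcup_b\cM_b$, one for each step so far with $k_j=n$. Suppose that $H_i$ has a single new vertex $v$. Then $H_i-v$ is connected, so it lies in one of these members. It has $e(n)-\delta$ edges, so $v$ has degree $\delta$ in $H_i$, and $H_i-v$ has minimum degree at least $a(2)-\delta>\delta$. Thus $H_i-v$ contains no outer vertex. Having as many vertices and edges as the core, it equals the core, and $v$ becomes a further outer vertex.
\end{proof}

\section{Regular graphs}\label{reg}
\subsection{Proof of Theorem \ref{regular}}

\begin{lemma}\label{dense}
If $\delta\ge\frac{n-1}{2}$, then $H$ satisfies \eqref{super}.
\end{lemma}

\begin{proof}
Assume that $k\ge l$, and take a $k$-set $A$ with $e(A)=e(k)$. Let $C=V(H)\setminus A$ and $s=|C|\ge l$, and let $c$ be the number of edges between $A$ and $C$. Write $\bar e(X)$ for the number of non-adjacent pairs in a set $X$.

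Every vertex of $A$ has at least $t=\delta-k+1$ neighbors in $C$, so $t\le c/k$. A vertex $v\in C$ has at most $n-1-\delta\le\delta$ non-neighbors. Of these, $k-d_A(v)$ lie in $A$, so fewer than $d_A(v)+t$ lie in $C$. Summing over $v$ gives
\[
2\bar e(C)<c+st\le\Big(1+\frac sk\Big)c.
\]
For a uniformly random $l$-set $B\subseteq C$, it follows that
\[
\EE\,\bar e(B)\le\frac{l^2}{s^2}\,\bar e(C)<\frac12\Big(\frac ls+\frac lk\Big)\frac{lc}{s}\le\frac{lc}{s}.
\]
The right side is the expected number of edges between $A$ and $B$. So some $B$ sends more than $\bar e(B)$ edges to $A$, and then $e(A\cup B)>e(k)+\binom l2\ge e(k)+e(l)$.
\end{proof}

\begin{proof}[\textbf{Proof of the first part of Theorem \ref{regular}}]
Regularity gives $a(k)=dk-e(k)$. By Lemma \ref{dense}, $a(k+l)<a(k)+a(l)$ whenever $k,l\ge1$ and $k+l\le n$. Hence every $s\le n$ is unsplittable, and Proposition \ref{reduction}(a) applies to every $r$.
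\end{proof}

\subsection{A construction for the second part of Theorem \ref{regular}}

Let $F$ be the $\frac d2$-th power of a cycle on $n-d-1\ge d+2$ vertices. It is connected and $d$-regular. Let $H$ be the disjoint union of $F$ and $K_{d+1}$. Let $G$ be the disjoint union of $F$ and enough copies of $K_{d+1}$ to give at least $2n$ vertices. Then $G$ is $H$-covered and $d$-regular. It is extremal, since every $H$-covered graph has minimum degree at least $d$. If $H$ were ideal, $G$ would contain two disjoint copies of $H$. But $G$ does not contain two disjoint copies of $F$. \qed

\section{Random graph tools for Theorem \ref{random}}\label{tools}

From now on $H=G_{n,p}$, with $p$ fixed and $n$ large. Its degrees are $\delta=d_1\le\dots\le d_n$, and we put $\tau=\sqrt{p(1-p)n\log n}$.

We use only standard estimates for the binomial distribution. The function
\[
I(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}
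\]
is convex on $[0,1]$, with $I(p)=0$. For $X\sim\Bin(m,p)$ we have
\begin{align}
\PP[\,|X-pm|\ge s\,]&\le2e^{-2s^2/m}&&(s>0),\label{hoeffding}\\
\PP[X\ge xm]&\le e^{-mI(x)}&&(p\le x\le1),\label{upper}\\
\PP[X=j]&\ge\frac{e^{-mI(j/m)}}{m+1}&&(j=0,\dots,m).\label{lower}
\end{align}
See \cite[Theorem 1]{H} for the first two and \cite[Theorem 11.1.4]{CT} for the third. If $m=n-O(1)$ and $D=\lfloor pn-x\tau\rfloor$ with $x>0$ fixed, then the de Moivre--Laplace estimates \cite[Sections VII.3 and VII.6]{F} give
\begin{equation}\label{laplace}
\PP[X\le D]=n^{-x^2/2+o(1)},\qquad \max_{j\le D}\PP[X=j]=n^{-1/2-x^2/2+o(1)}.
\end{equation}

\begin{lemma}\label{uniform}
W.h.p.\ the following hold uniformly for all sets $A$ of size $k\ge\log^2n$.
\begin{enumerate}
\item[(a)] $e(A)=(\frac p2+o(1))k^2$.
\item[(b)] If $k<n$, then every set $B$ of size $\min(k,n-k)$ that is disjoint from $A$ contains a vertex $v$ with $d_A(v)\ge(p-o(1))k$.
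\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{hoeffding}, $e(A)$ differs from $p\binom k2$ by more than $k\sqrt{k\log n}$ with probability at most $2n^{-4k}$, and there are at most $n^k$ sets of size $k$. Similarly, if $|B|=b$, then the probability that $d_A(v)<pk-2\sqrt{k\log n}$ for all $v\in B$ is at most $(2n^{-8})^b$. There are at most $2n^{2b}$ such pairs $(A,B)$, since either $|A|=b$ or $A$ is the complement of $B$. Take union bounds, and note that $\sqrt{k\log n}=o(k)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{extension}
W.h.p., for every $1\le k<n$ and every $k$-set $A$, some vertex $v\notin A$ has $d_A(v)>e(k)/k$.
\end{lemma}

\begin{proof}
For $k\ge\log^2n$ this follows from Lemma \ref{uniform}. Fix $k<\log^2n$, let $X\sim\Bin(k,p)$, and let $t$ be the largest integer with $\PP[X\ge t]\ge n^{-1+p/4}$. For a given $k$-set $A$, the variables $d_A(v)$ with $v\notin A$ are independent copies of $X$. So the probability that some $k$-set has no outside vertex with $d_A(v)\ge t$ is at most
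\[
n^k\exp\big(-(n-k)n^{-1+p/4}\big)\le\frac1n.
\]
We will show that also $\PP[e(k)\ge kt]\le\frac1n$. Summing over $k<\log^2n$ then proves the lemma.

We may assume that $t\le\frac{k-1}{2}$, as otherwise $kt>\binom k2$. Then $p^k\le\PP[X>t]<n^{-1+p/4}$, so $k=\Omega(\log n)$ is large. In particular, $t\ge pk$ by the central limit theorem. Put
\[
y=\frac{t+1}{k},\qquad x=\frac{2t}{k-1}.
\]
Both are at most $1$, and $y>p$. Since $\PP[X=t+1]<n^{-1+p/4}$, the bound \eqref{lower} gives
\[
kI(y)\ge\Big(1-\frac p4-o(1)\Big)\log n.
\]
Next, $x\ge2y-\frac2k\ge2y-p^2$, so
\[
x-p\ge2(y-p)+p(1-p)\ge(2+p)(y-p).
\]
Convexity now yields $I(x)\ge(2+p)I(y)$. As $kt=x\binom k2$ and $(1+\frac p2)(1-\frac p4)>1+\frac p8$, the bound \eqref{upper} gives
\[
\PP[e(k)\ge kt]\le n^k\exp\Big(-(k-1)\Big(1+\frac p2\Big)kI(y)\Big)\le n^{k-(k-1)(1+p/8)}\le\frac1n.\qedhere
\]
\end{proof}

\begin{corollary}\label{increasing}
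W.h.p.\ $e(k)/k$ is strictly increasing for $1\le k\le n$. In particular, $H$ satisfies \eqref{super}.
\end{corollary}

\begin{proof}
Applying Lemma \ref{extension} to a densest $k$-set gives $e(k+1)>e(k)+e(k)/k$, which is the first assertion. Hence $e(k)+e(l)<\frac{k}{k+l}e(k+l)+\frac{l}{k+l}e(k+l)$.
\end{proof}

Finally, we need three coarse facts about the degrees. Much sharper results are due to Bollob\'as \cite{B}; we include the standard moment argument for completeness.

\begin{lemma}\label{degrees}
Let $0\le\alpha<1$ be fixed, and let $k=n^{\alpha+o(1)}$ be a positive integer. Then w.h.p.
\begin{enumerate}
\item[(a)] all degrees are $pn+O(\tau)$;
\item[(b)] $d_k=pn-(\sqrt{2-2\alpha}+o(1))\tau$;
\item[(c)] $d_2-d_1>n^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{hoeffding} and a union bound. Fix $x>0$, and let $Z$ count the vertices of degree at most $D=\lfloor pn-x\tau\rfloor$. By \eqref{laplace}, $\EE Z=n^{1-x^2/2+o(1)}$. If the pair $uv$ is ignored, the degrees of $u$ and $v$ become independent copies of $Y\sim\Bin(n-2,p)$. Moreover, by \eqref{laplace},
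\[
\PP[Y\le D]=\PP[d(v)\le D]+p\,\PP[Y=D]=(1+o(1))\,\PP[d(v)\le D].
\]
Hence $\EE[Z(Z-1)]\le(1+o(1))(\EE Z)^2$. If $x<\sqrt{2-2\alpha}$, then $Z\ge k$ w.h.p.\ by Chebyshev's inequality. If $x>\sqrt{2-2\alpha}$, then $Z<k$ w.h.p.\ by Markov's inequality. This proves (b).

For (c), take $x^2=1.9$, so that $d_2\le D$ w.h.p.\ by (b). If also $d_2-d_1\le n^{1/3}$, then there are two vertices $u,v$ whose degrees, ignoring $uv$, are at most $D$ and differ by at most $n^{1/3}$. By \eqref{laplace}, the expected number of such pairs is at most $n^2\cdot n^{-0.95}\cdot n^{1/3}\cdot n^{-1.45+o(1)}=o(1)$.
\end{proof}

\section{Proof of Theorem \ref{random}}\label{final}

Assume that the conclusions of Section \ref{tools} hold, with Lemma \ref{degrees}(b) applied to $k=1$, $\lceil n^{1/3}\rceil$, $\lceil\sqrt n\,\rceil$, and $\lceil2\tau\log n\rceil$. Put
\[
f(k)=\frac{a(k)}{k},\qquad \bar d_k=\frac{d_1+\dots+d_k}{k}.
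\]
By monotonicity, $d_i=pn-(1+o(1))\tau$ for all $\sqrt n\le i\le2\tau\log n$. The first $\sqrt n=o(\tau)$ degrees are $pn+O(\tau)$, so
\begin{equation}\label{flat}
\bar d_k\text{ and }d_{2k}\text{ are both }pn-(1+o(1))\tau\qquad\text{for }\frac\tau4\le k\le\tau\log n.
\end{equation}
Since $a(A)=\sum_{v\in A}d(v)-e(A)$, Lemma \ref{uniform}(a) gives
\begin{equation}\label{formula}
f(k)=\bar d_k-\Big(\frac p2+o(1)\Big)k\qquad\text{for }\frac\tau4\le k\le n.
\end{equation}

\begin{lemma}\label{threshold}
There is a least integer $k\ge2$ with $f(k)\le\delta$, and it equals $\big(\frac{2\sqrt2-2}{p}+o(1)\big)\tau$.
\end{lemma}

\begin{proof}
We first show that $f(k)>\delta$ for $2\le k\le\frac\tau4$. As $e(A)\le\binom k2$ for every $k$-set $A$, it suffices that $\bar d_k-\delta>\frac{k-1}{2}$. For $k\le2n^{1/3}$, Lemma \ref{degrees}(c) gives $\bar d_k-\delta>\frac{k-1}{k}n^{1/3}\ge\frac{k-1}{2}$. For larger $k$, at least half of $d_1,\dots,d_k$ exceed $\delta$ by at least
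\[
d_{\lceil n^{1/3}\rceil}-d_1=\big(\sqrt2-\sqrt{4/3}+o(1)\big)\tau>\frac\tau4\ge k,
\]
which is again enough. For $\frac\tau4\le k\le\tau\log n$, \eqref{flat} and \eqref{formula} give
\[
f(k)-\delta=(\sqrt2-1+o(1))\tau-\Big(\frac p2+o(1)\Big)k.
\]
The lemma follows, since $\frac{2\sqrt2-2}{p}>\frac14$.
\end{proof}

\begin{lemma}\label{decreasing}
The function $f$ is strictly decreasing for $\frac\tau4\le k\le n$.
\end{lemma}

\begin{proof}
Let $\frac\tau4\le k<n$ and $j=\min(2k,n)$. Then $d_j=\bar d_k+o(k)$, by \eqref{flat} if $k\le\tau\log n$ and by Lemma \ref{degrees}(a) otherwise. Take a $k$-set $A$ with $a(A)=a(k)$. At least $j-k=\min(k,n-k)$ vertices outside $A$ have degree at most $d_j$. By Lemma \ref{uniform}(b), one of them, $v$, has $d_A(v)\ge(p-o(1))k$. Adding $v$ to $A$ and using \eqref{formula}, we get
\[
a(k+1)-a(k)\le d(v)-d_A(v)\le\bar d_k-(p-o(1))k<f(k).
\]
Thus $f(k+1)<f(k)$.
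\end{proof}

\begin{proof}[\textbf{Completing the proof of Theorem \ref{random}}]
Let $\gamma+1$ be the integer given by Lemma \ref{threshold}. Then $\gamma$ has the stated size, and $\gamma>\frac\tau4$. Set $\beta=\gamma+1$ if $f(\gamma+1)<\delta$, and $\beta=\gamma+2$ otherwise. By Lemma \ref{decreasing}, $f(\beta)<\delta$ in either case.

If $\beta\le s\le n$, then $f(s)<f(k)$ for every $1\le k<s$. Indeed, $f(s)<\delta\le f(k)$ when $k\le\gamma$, and Lemma \ref{decreasing} applies when $k>\gamma$. So a partition of $s$ into smaller parts $k_i$ costs $\sum_ik_if(k_i)>sf(s)=a(s)$, and $s$ is unsplittable. As $\beta<\frac n2$, this and Corollary \ref{increasing} verify the hypotheses of Proposition \ref{reduction}. Part (a) shows that $H$ is ideal in every class $r\ge\beta$. Since $a(k)>k\delta$ for $2\le k\le\gamma$, part (b) shows that $H$ is elementary in every class $r\le\gamma$.
\end{proof}

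\begin{remark}
If $\beta=\gamma+2$, then the remaining class $r=\gamma+1$ has $a(r)=r\delta$. The cheapest partitions of $r$ are then the single part $r$ and $1+\dots+1$. The two arguments in the proof of Proposition \ref{reduction} show that the extremal graphs are exactly those of the ideal form together with those of the elementary form, as remarked in \cite{CL}.
\end{remark}

\section{Concluding remarks}\label{remarks}

\begin{itemize}
\item The case $d=n-1$ of Theorem \ref{regular} solves the edge problem for cliques. Chakraborti and Loh also count copies of $K_t$ in place of edges. Their results on that problem come from the same greedy count as Lemma \ref{count}, and we have not changed those proofs.
\item Corollary \ref{increasing} is stronger than \eqref{super}, and its analogue for dense regular graphs is false. For two copies of $K_m$ joined by a perfect matching, $e(m)=\binom m2$ and $e(m+1)=\binom m2+1$, so $e(k)/k$ drops after $k=m$ when $m\ge4$. This is why Lemma \ref{dense} adds all $l$ vertices at once.
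\item The proof of Lemma \ref{extension} gains a factor $2+p$ where a factor $2$ is needed, and so relies on $p$ not being too small. It would be interesting to determine for which $p=p(n)\to0$ the ratio $e(k)/k$ remains strictly increasing.
\end{itemize}

\end{document}
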